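\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\rk}{\operatorname{rank}}

\title[Nodal deformations of cDV singularities]{Nodal deformations and the delta invariant of compound Du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how an isolated compound Du Val threefold singularity breaks up into nodes. Let $\mu$ be its Milnor number and $\sigma$ the second Betti number of its link $L$.
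\begin{enumerate}
\item The largest number of nodes on one fibre of a small deformation is
\[
\delta=\tfrac12(\mu+\sigma).
\]
For $k\le\delta$, the fibres whose total $\delta$ is at least $k$ form a locus of pure codimension $k$, in which the $k$-nodal fibres are dense.
\item The irreducible components of the $\delta$-constant locus correspond to the Hurwitz orbits of reduced reflection factorizations of an element of a Weyl group. This locus is irreducible if and only if $H_2(L,\Z)$ is torsion free.
\end{enumerate}
The first result extends the classical theory of plane curves to all Gorenstein terminal threefold singularities. The second shows exactly where the analogy fails.
\end{abstract}

\maketitle

\section{Motivation and Results}

How many nodes can lie on a single fibre of a small deformation of an isolated hypersurface singularity? For a plane curve with Milnor number $\mu$ and $b$ branches, the answer is the delta invariant $\frac12(\mu+b-1)$ \cite{Mi}. Moreover, the deformations that preserve the total delta invariant form an irreducible germ whose general member is nodal \cite{Te,DH}. In higher dimensions the semicontinuity of the spectrum gives upper bounds \cite{Va,St}, but exact answers are rare. See \cite{CG,Kl} for recent work on ordinary multiple points.

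For threefolds, the first class to consider is that of the Gorenstein terminal singularities. By Reid \cite{Re} these are the isolated \emph{compound Du Val} (cDV) singularities, those with a Du Val hyperplane section. Their deformations to nodes are a basic tool in the study of Calabi-Yau threefolds \cite{Fr,Na}.

Let $X$ be such a singularity, with Milnor number $\mu$ and link $L$, and put $\sigma=b_2(L)$. The intersection form on the third homology of the Milnor fibre is skew, and its radical has rank $\sigma$. The vanishing cycles of the nodes on one fibre are disjoint and linearly independent. Hence there are at most $\frac12(\mu+\sigma)$ of them.

This bound is known to be attained in two situations. If $X$ has type $cA$, its equation is $xy+f(z,t)=0$ and the theory of plane curves applies. If $X$ has a small resolution, then the resolution deforms to a threefold whose complete curves are disjoint $(-1,-1)$ curves (Friedman \cite{Fr}; see also \cite{Na,FL}). Bryan, Katz and Leung \cite{BKL} count such curves as the intersections of a generic arc with root hyperplanes. As far as we know, the problem has been open for the remaining singularities, those of type $cD$ or $cE$ with no small resolution. We solve it here for every isolated cDV singularity.

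\begin{defn}
The \emph{delta invariant} of an isolated cDV singularity is $\delta=\frac12(\mu+\sigma)$. For a threefold $Y$ with finitely many such singularities, $\delta(Y)$ is the sum of their delta invariants. If $\{X_s\}$ is the semi-universal deformation of $X$, we put
\[
V_k=\{s\in\Def(X):\delta(X_s)\ge k\}.
\]
\end{defn}

\begin{thm}\label{thm:nodes}
Let $X$ be an isolated cDV singularity with delta invariant $\delta$.
\begin{enumerate}
\item Every nearby fibre satisfies $\delta(X_s)\le\delta$.
\item The number $\delta$ is an integer. For $0\le k\le\delta$, the locus $V_k$ is an analytic germ of pure codimension $k$. The fibres with exactly $k$ nodes and no other singularities are dense in it.
\end{enumerate}
In particular, the largest number of nodes on a fibre is $\frac12(\mu+\sigma)$.
\end{thm}

Thus the largest number of nodes depends only on the topology of $X$. To describe the ways in which it is attained, choose a coordinate $t$ such that $X\cap\{t=0\}$ is a Du Val singularity. The section need not be generic. Let $W$ be its Weyl group. The monodromy of the surfaces $X\cap\{t=\text{const}\}$ around $t=0$ is an element $w\in W$.

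\begin{defn}
A \emph{reduced factorization} of $w$ is a tuple of reflections $(s_1,\dots,s_c)$ with $s_1\cdots s_c=w$ and with $c$ as small as possible. A \emph{Hurwitz orbit} is a class of reduced factorizations under the equivalence relation generated by the moves
\[
(\dots,s_i,s_{i+1},\dots)\mapsto(\dots,s_is_{i+1}s_i,s_i,\dots).
\]
\end{defn}

\begin{thm}\label{thm:components}
The irreducible components of $V_\delta$ are in bijection with the Hurwitz orbits of reduced factorizations of $w$. Equivalently, they are in bijection with the subgroups of $W$ generated by such factorizations. The germ $V_\delta$ is irreducible if and only if $H_2(L,\Z)$ is torsion free.
\end{thm}

For example, $x^2+y^3+z^3+t^3$ deforms to $4$ nodes, and $V_4$ has three components. The singularity $x^2+y^3+z^5+t^{15}$ deforms to $56$ nodes, and $V_{56}$ has $2025$ components.

Adding a square to an equation does not change its deformation theory, and it changes the sign of the monodromy. So Theorem \ref{thm:nodes} also answers the question for a large class of surfaces.

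\begin{cor}
Let $f(y,z,t)=0$ be an isolated surface singularity having a plane section that is a simple curve singularity. Then the largest number of nodes on one fibre of a small deformation is $\frac12(\mu+\sigma)$, where $\sigma$ is now the dimension of the $(-1)$-eigenspace of the monodromy of $f$.
\end{cor}

We regard $X$ as an arc in the deformation space $\h/W$ of its hyperplane section, using Brieskorn's theory \cite{Br} in the manner of \cite{Re,KM}. When $w=1$ the arc lifts to $\h$, and one obtains nodes by making the lift transverse to the root hyperplanes, as in \cite{BKL}. In general the lift is multivalued, and its branch point carries part of $\delta$. The main step is to split this branch point into as few simple branch points as possible while keeping the lift close to the given one. A maximum principle shows that every reduced factorization of $w$ can be realized in this way.

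The formula for $\delta$ in terms of the arc (Lemma \ref{lem:delta}) is familiar in another setting. It gives the dimension of an affine Springer fibre \cite{KL,Be}, and it is Ng\^o's local delta invariant \cite{Ng}. Modules of equivariant $\h$-valued functions appear in \cite{Ng}, and also in the work of Goresky, Kottwitz and MacPherson \cite{GKM}, who compute the codimensions of the strata of arcs with fixed root valuations.

Our method does not treat hypersurface singularities that are not terminal, and it is purely local (Remarks \ref{rem:nonterminal} and \ref{rem:global}).

In Section \ref{sec:arc} we construct the deformations and prove Theorem \ref{thm:nodes}. In Section \ref{sec:components} we prove Theorem \ref{thm:components}. Section \ref{sec:example} gives explicit equations in a $cD_4$ example.

\section{The classifying map and its deformations}\label{sec:arc}

Let $R$ be an ADE root system of rank $r$, with root lattice $\Lambda$ and Weyl group $W$. Put $\h=\Lambda\otimes\C$. We view roots as linear forms on $\h$ through the invariant form with $(\alpha,\alpha)=2$, and we fix a $W$-invariant Hermitian norm on $\h$. Let $\pi:\h\to\cc=\h/W$ be the quotient map. The discriminant is the function $D$ on $\cc$ defined by
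\[
D\circ\pi=\prod_{\alpha\in R}\alpha .
\]

Let $G_0(x,y,z)$ be the weighted homogeneous equation of the Du Val singularity of type $R$. Let $\phi_1,\dots,\phi_r$ be a monomial basis of its Jacobian algebra. Then
\[
G(x,y,z,b)=G_0+\sum b_i\phi_i
\]
defines the semi-universal family of surfaces $S_b\subset\C^3$. Its base $\C^r$ can be identified with $\cc$ so that the following hold \cite{Br,Sl,Lo}.
\begin{enumerate}
\item[(B1)] The surface $S_b$ is smooth exactly when $D(b)\neq0$. Over this locus, $H_2(S_b,\Z)$ is the local system associated with the covering $\pi$ and the $W$-module $\Lambda$. The other fibres have Du Val singularities.
\item[(B2)] Call $b=\pi(v)$ a \emph{simple point} if exactly one pair of roots $\pm\alpha$ vanishes at $v$. Then $S_b$ has one singular point. In suitable coordinates near that point, the family is $xy+z^2=D$.
\item[(B3)] Up to a constant, $D$ is the determinant of multiplication by $G$ on the free $\C[b]$-module $\C[x,y,z,b]/(G_x,G_y,G_z)$.
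\end{enumerate}

A holomorphic map $g$ from a disc to $\cc$ defines a threefold
\[
X_g=\{G(x,y,z,g(t))=0\}.
\]
We always assume that $D\circ g$ is not identically zero. Then the singularities of $X_g$ are isolated cDV points lying over the zeros of $D\circ g$. Away from these zeros $g$ lifts to a multivalued map to $\h$. The monodromy of the lift takes values in $W$, and by (B1) it is also the monodromy of the family of surfaces.

\begin{lem}\label{lem:delta}
Suppose that $D\circ g$ vanishes to order $d$ at $t_0$. Let $w$ be the monodromy around $t_0$, and let $c=\rk(w-1)$. Then the delta invariants of the singular points of $X_g$ over $t_0$ add up to
\[
\tfrac12(d-c).
\]
If $g(t_0)=0$, the link $L$ of $X_g$ at $(0,0,0,t_0)$ has $H_2(L,\Z)\cong\Lambda/(w-1)\Lambda^*$.
\end{lem}

\begin{proof}
Let $p$ run over the singular points of the surface $S_{g(t_0)}$, and let $r_p$ be the Milnor number of the surface at $p$. Let $\mu_p$ and $\sigma_p$ be the invariants of the threefold at $p$. They vanish if the threefold is smooth there. Put $F=G(x,y,z,g(t))$. By (B3) and the L\^e-Greuel formula \cite[Chapter 5]{Lo},
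\[
d=\sum_p\dim\mathcal O_{\C^4,p}/(F,F_x,F_y,F_z)=\sum_p(\mu_p+r_p).
\]

The function $t-t_0$ gives the link $L_p$ an open book decomposition. Its page is the Milnor fibre $M_p$ of the Du Val point. The lattice $\Lambda_p=H_2(M_p,\Z)$ is nondegenerate of rank $r_p$, and $H_2(M_p,\partial M_p)=\Lambda_p^*$. The open book has the exact sequence
\[
H_2(M_p,\partial M_p)\xrightarrow{\ \mathrm{var}\ }H_2(M_p)\to H_2(L_p)\to H_1(M_p,\partial M_p)=0 .
\]
The variation restricts to $w-1$ on the finite index sublattice $\Lambda_p\subset\Lambda_p^*$. Therefore $H_2(L_p,\Z)=\Lambda_p/(w-1)\Lambda_p^*$, which proves the last assertion. It also shows that $w-1$ has rank $r_p-\sigma_p$ on $\Lambda_p$.

The $\Lambda_p$ are mutually orthogonal in $\Lambda$, and $w$ acts trivially on the orthogonal complement of their sum. Hence $c=\sum(r_p-\sigma_p)$, and so $d-c=\sum(\mu_p+\sigma_p)$.
\end{proof}

By versality, our singularity $X$ is the germ of $X_g$ at the origin for some $g$ with $g(0)=0$. After rescaling $t$, we may assume that $g$ is holomorphic near the closed unit disc $\Delta$ and that $0$ is the only zero of $D\circ g$ in $\Delta$. Let $d$, $w$ and $c$ be as in the lemma, so that $\delta=\frac12(d-c)$.

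All maps on $\Delta$ will be continuous, and holomorphic in the interior. \emph{Close} will mean uniformly close on $\Delta$. If $g'$ is close to $g$, then by Rouch\'e's theorem $D\circ g'$ has $d$ zeros counted with multiplicity, and they are all near $0$. We fix a point of $\h$ over $g(1)$ and start the lift of $g'$ at the nearby point over $g'(1)$. The monodromy of $g'$ along the unit circle is then $w$.

Let $A$ be the affine space of maps $g+q$, where $q:\C\to\cc=\C^r$ is a polynomial map of degree less than $2d$.

\begin{lem}\label{lem:versal}
The family $\{X_{g'}\}_{g'\in A}$ is a versal deformation of $X$. For $g'$ close to $g$ we have $\delta(X_{g'})\le\delta$.
\end{lem}

\begin{proof}
The algebra $\mathcal O/(F,F_x,F_y,F_z)$ has length $d$, so it is killed by $t^d$. By Nakayama's lemma the $\phi_i$ generate it over $\C\{t\}$. Hence the $t^j\phi_i$ with $j<2d$ span its quotient $T^1_X$. This is the criterion for versality.

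Let $d_i$ and $c_i$ be the invariants of $g'$ at the zeros of $D\circ g'$. Then $\sum d_i=d$. The element $w$ is a product of conjugates of the local monodromies, so $c\le\sum c_i$. Now apply Lemma \ref{lem:delta}.
\end{proof}

It follows that the germ $(A,g)$ is the product of $\Def(X)$ with a smooth germ, compatibly with the families. So it suffices to prove both theorems for the corresponding loci in $A$, which we still call $V_k$.

We call a map $g'$ \emph{nodal} if every zero of $D\circ g'$ has multiplicity one or two and is mapped by $g'$ to a simple point. By (B2), the threefold $X_{g'}$ then has one node over each double zero and no other singularities. The monodromy is a reflection at a simple zero and is trivial at a double zero.

The next lemma lets us work with maps that do not lie in $A$. For $g'$ close to $g$, let $P$ be the monic polynomial of degree $d$ with the same zeros as $D\circ g'$. Let $\tau(g')$ be the unique element of $A$ that is congruent to $g'$ modulo $P^2$.

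\begin{lem}\label{lem:truncate}
The operation $\tau$ is continuous near $g$, and it fixes the elements of $A$. If $g'$ is nodal, then $\tau(g')$ is nodal, with the same zeros and the same monodromy.
\end{lem}

\begin{proof}
The difference $\tau(g')-g$ is the remainder of $g'-g$ on division by $P^2$. This remainder is given by a Cauchy integral over the unit circle, which proves the first statement.

For $0\le s\le1$ put $g_s=(1-s)g'+s\tau(g')$. This map is close to $g$, so $D\circ g_s$ has $d$ zeros. Since $g_s\equiv g'$ modulo $P^2$, we also have $D\circ g_s\equiv D\circ g'$ modulo $P^2$. So the zeros of $D\circ g_s$ are exactly those of $P$, with the same multiplicities, and $g_s=g'$ at each of them. Hence every $g_s$ is nodal, and the monodromy does not depend on $s$.
\end{proof}

\subsection{Multivalued functions with prescribed branching}

In this subsection and in Proposition \ref{prop:nodal} we do not assume that $g(0)=0$.

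Let $N$ be the order of $w$. Choose a basis $v_1,\dots,v_r$ of $\h$ consisting of unit vectors with
\[
wv_j=e^{2\pi i m_j}v_j,\qquad 0\le m_j<1 .
\]
Exactly $c$ of the $m_j$ are nonzero. Since $w$ is real, these are permuted by $m\mapsto1-m$. Thus $\sum m_j=c/2$. The lift $u$ of $g$ is bounded and has monodromy $w$, so
\begin{equation}\label{eq:u}
u=\sum_j p_j(t)\,t^{m_j}v_j
\end{equation}
with the $p_j$ holomorphic on $\Delta$. We shall deform $u$ by deforming the functions $t^{m_j}v_j$.

By Carter's lemma \cite[Lemma 2]{Ca}, the reduced factorizations of $w$ have length $c=\rk(w-1)$. A \emph{branch datum} $\eta$ consists of $c$ distinct points $a_1,\dots,a_c$ of the open unit disc and a homomorphism
\[
\rho:\pi_1(\C\setminus\{a_1,\dots,a_c\},1)\to W .
\]
We require that $\rho$ take the unit circle to $w$ and a small loop around each $a_i$ to a reflection. A standard system of loops then gives a reduced factorization of $w$, well defined up to Hurwitz moves.

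For a Hurwitz orbit $O$ and $0<\epsilon<1$, let $H_O(\epsilon)$ be the set of branch data that have orbit $O$ and all $|a_i|<\epsilon$. It is a finite covering of the configuration space of $c$ points in a disc. The braid group acts on the fibres by Hurwitz moves, so $H_O(\epsilon)$ is a connected complex manifold.

An \emph{$\eta$-function} is a multivalued holomorphic function with values in $\h$ that has monodromy $\rho$ and is bounded near the $a_i$. Its norm is single valued and subharmonic, so it satisfies the maximum principle.

\begin{lem}\label{lem:frame}
For each $\eta\in H_O(\epsilon)$ there are unique $\eta$-functions $e_1,\dots,e_r$ on $\C$ such that $e_j-t^{m_j}v_j\to0$ as $t\to\infty$. They have the following properties.
\begin{enumerate}
\item They form a basis of the sheaf of $\eta$-functions over $\mathcal O_\C$, and they depend holomorphically on $\eta$.
\item On the unit circle, $|e_j-t^{m_j}v_j|\le 2(2^N+1)\,\epsilon^{1/N}$.
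\end{enumerate}
\end{lem}

\begin{proof}
The $\eta$-functions form a vector bundle $\mathcal E$ on $\C$. If the local monodromy at $a_i$ is the reflection in $\alpha$, then $(t-a_i)^{1/2}\alpha$ together with a basis of $\alpha^\perp$ is a frame near $a_i$. Extend $\mathcal E$ to $\PP^1$ by declaring the $t^{m_j}v_j$ to be a frame at infinity.

The line bundle $(\det\mathcal E)^{2}$ is a sheaf of single valued functions. It is generated by $t-a_i$ at $a_i$, by $t^{2\sum m_j}=t^c$ at infinity, and by $1$ elsewhere. So $\prod(t-a_i)$ trivializes it, and $\mathcal E$ has degree zero.

A global section of $\mathcal E(-\infty)$ tends to zero at infinity, because every $m_j<1$. By the maximum principle it vanishes. So all the line bundle summands of $\mathcal E$ have degree at most zero, and $\mathcal E$ is trivial. This gives the $e_j$ and shows that they form a frame. As $\eta$ varies, the same local frames make these bundles a holomorphic family of trivial bundles. This proves (1).

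For (2), put $f=e_j-t^{m_j}v_j$. On $|t|\ge\epsilon$ it is a holomorphic function of $t^{-1/N}$ that vanishes at infinity. Let $M(s)$ be the maximum of $|f|$ on the circle $|t|=s$. The Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
M(s)\le(\epsilon/s)^{1/N}M(\epsilon)\qquad\text{for }s\ge\epsilon .
\end{equation}
Take $s=2^N\epsilon$ and apply the maximum principle to $e_j$. We get
\[
M(\epsilon)-1\le\max_{|t|=\epsilon}|e_j|\le\max_{|t|=2^N\epsilon}|e_j|\le 2^N+\tfrac12M(\epsilon).
\]
Thus $M(\epsilon)\le2(2^N+1)$. Now take $s=1$ in \eqref{eq:schwarz}.
\end{proof}

\subsection{Construction of nodal maps}

For a branch datum $\eta$ and an $r$-tuple $p'$ of functions on $\Delta$, put
\[
u'=\sum_j p'_je_j,\qquad \Phi(\eta,p')=\pi\circ u' .
\]
The map $\Phi(\eta,p')$ is single valued and bounded, so it is holomorphic at the $a_i$. Suppose that $\epsilon$ is small and that $p'$ is close to the tuple $p$ of \eqref{eq:u}. By Lemma \ref{lem:frame}, $\Phi(\eta,p')$ is then close to $g$ on the unit circle, and hence on $\Delta$. This holds uniformly for $\eta\in H_O(\epsilon)$.

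The product of the $\alpha(u')$ over the positive roots is bounded and changes sign around each $a_i$. So it is $\prod(t-a_i)^{1/2}$ times a holomorphic function. It follows that
\begin{equation}\label{eq:disc}
D\circ\Phi(\eta,p')=(\text{unit})\cdot E(t)^2\prod_{i=1}^c(t-a_i),
\end{equation}
where $E$ is a monic polynomial of degree $\frac12(d-c)$ with all its roots in $\Delta$. Comparing orders of vanishing, we see that $\Phi(\eta,p')$ is nodal if and only if $E(t)\prod(t-a_i)$ has distinct roots.

\begin{prop}\label{prop:nodal}
For every Hurwitz orbit $O$ there are nodal maps arbitrarily close to $g$ that have $c$ simple zeros, $\frac12(d-c)$ double zeros, and monodromy in the orbit $O$.
\end{prop}

\begin{proof}
Fix $\eta\in H_O(\epsilon)$ with $\epsilon$ small, and take $p'=p+q$ with $q\in\C^r$ a small constant vector. We claim that $\Phi(\eta,p')$ is nodal for almost all $q$.

If $t$ is not a branch point, the vectors $e_j(t)$ form a basis of $\h$. So each local branch of $(t,q)\mapsto u'(t)$ is a submersion. By Sard's theorem, for almost all $q$ the map $u'$ is transverse to every intersection of root hyperplanes away from the $a_i$. It therefore meets only one hyperplane at a time, and meets it simply.

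Now let the monodromy at $a_i$ be the reflection in $\alpha$. Consider $u'(a_i)\in\alpha^\perp$ together with the coefficient of $(t-a_i)^{1/2}$ in $\alpha(u')$. Since the $e_j$ form a frame at $a_i$, this pair defines an affine isomorphism from the space of vectors $q$ to $\alpha^\perp\times\C$. For general $q$ the coefficient is nonzero and no root other than $\pm\alpha$ vanishes at $u'(a_i)$. Then $a_i$ is a simple zero that is mapped to a simple point. This proves the claim, and \eqref{eq:disc} gives the number of double zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
Part (1) is Lemma \ref{lem:versal}. By Proposition \ref{prop:nodal} and Lemma \ref{lem:truncate}, $\delta$ is an integer, and there are points of $A$ arbitrarily close to $g$ whose fibres have $\delta$ nodes and no other singularities.

Let $V_k^{\rm nod}\subset A$ be the locus where the singularities of the fibre are exactly $k$ nodes. It is the locus over which the relative singular scheme is reduced of length $k$. That scheme is finite over the base, so $V_k^{\rm nod}$ is analytically constructible.

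Let $g'\in A$ be near $g$. By the openness of versality, $(A,g')$ maps smoothly onto the product of the deformation spaces of the singular points of $X_{g'}$. So these points can be deformed independently. In particular $V_k^{\rm nod}$ is smooth of codimension $k$.

Suppose that $g'\in V_k$. Applying the first paragraph to each singular point, we deform $X_{g'}$ to a fibre with $\delta(X_{g'})\ge k$ nodes. We then smooth all but $k$ of them. Thus $g'$ lies in the closure of $V_k^{\rm nod}$. Conversely, if $g'$ lies in this closure, then part (1), applied to the singular points of $X_{g'}$, shows that $g'\in V_k$. So $V_k$ is the closure of $V_k^{\rm nod}$, which proves (2).
\end{proof}

\section{Relating components to reflection factorizations}\label{sec:components}

Let $V^\circ\subset V_\delta$ be the constructible set of nodal maps in $A$ with $\delta$ double zeros. Such a map has $d-2\delta=c$ simple zeros. Its monodromy is therefore a branch datum, and so it determines a Hurwitz orbit. This orbit is locally constant on $V^\circ$, since the zeros move continuously and do not collide.

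A fibre with only nodes need not come from a nodal map, so we need a refinement of the density statement in Theorem \ref{thm:nodes}.

\begin{lem}\label{lem:dense}
The set $V^\circ$ is dense in $V_\delta$ near $g$.
\end{lem}

\begin{proof}
Let $g'\in V_\delta$, and choose small disjoint discs $\Delta_i$ centred at the zeros of $D\circ g'$. Proposition \ref{prop:nodal} gives a nodal map $g_i$ on each $\Delta_i$, as close to $g'$ as we like. By Lemma \ref{lem:delta}, these maps have $\delta(X_{g'})=\delta$ double zeros in all.

Let $P_i$ be the monic polynomial with the same zeros as $D\circ g_i$. The $P_i$ are coprime and their degrees add up to $d$. So there is a unique $g''\in A$ with $g''\equiv g_i$ modulo $P_i^2$ for all $i$. It depends continuously on the $g_i$, and it equals $g'$ when every $g_i$ is the restriction of $g'$. Thus $g''$ is close to $g'$.

As in Lemma \ref{lem:truncate}, at each root of $P_i$ we have $g''=g_i$, and $D\circ g''$ vanishes to the same order as $P_i$. These roots account for all $d$ zeros of $D\circ g''$. Hence $g''\in V^\circ$.
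\end{proof}

Choose a small neighborhood $\mathcal U$ of $g$ in $A$ such that
\[
V_\delta\cap\mathcal U=Z_1\cup\dots\cup Z_l,
\]
where the $Z_i$ are irreducible and represent the components of the germ. The space $V_\delta$ is smooth along $V^\circ$, so each point of $V^\circ\cap\mathcal U$ lies on exactly one $Z_i$. The set $V^\circ\cap Z_i$ is dense and constructible in $Z_i$, and is therefore connected. So its points all have the same Hurwitz orbit, which we call $O(Z_i)$.

\begin{prop}\label{prop:bijection}
The map $Z_i\mapsto O(Z_i)$ is a bijection from the components of $V_\delta$ to the Hurwitz orbits of reduced factorizations of $w$.
\end{prop}

\begin{proof}
It is surjective by Proposition \ref{prop:nodal} and Lemma \ref{lem:truncate}.

Choose $\epsilon$ and a convex open neighborhood $\mathcal P$ of $p$ so small that, for every orbit $O$, the map $\tau\circ\Phi$ is defined on $H_O(\epsilon)\times\mathcal P$ and takes values in $\mathcal U$.

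We first show that every $g'\in V^\circ$ close enough to $g$ has the form $\Phi(\eta,p')$ with $(\eta,p')\in H_O(\epsilon)\times\mathcal P$, where $O$ is the orbit of $g'$. Let $\eta$ be the branch datum of $g'$. The lift $u'$ of $g'$ is bounded, so it extends across the double zeros and is an $\eta$-function on $\Delta$. By Lemma \ref{lem:frame}(1), $u'=\sum p'_je_j$ for some tuple $p'$. As $g'$ tends to $g$, the branch points tend to $0$. On the unit circle, $u'$ tends to $u$, and $e_j$ tends to $t^{m_j}v_j$ by Lemma \ref{lem:frame}(2). Hence $p'$ tends to $p$ on the unit circle, and therefore on $\Delta$.

Now suppose that $O(Z_i)=O(Z_j)=O$. By the last paragraph we can find points
\[
\Phi(\eta^0,p^0)\in V^\circ\cap Z_i,\qquad\Phi(\eta^1,p^1)\in V^\circ\cap Z_j,
\]
with $\eta^0,\eta^1\in H_O(\epsilon)$ and $p^0,p^1\in\mathcal P$. Put $p^\lambda=(1-\lambda)p^0+\lambda p^1$, and let $T\subset\C$ be the convex open set where $p^\lambda\in\mathcal P$.

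Consider the maps $\Phi(\eta,p^\lambda)$, parametrized by the connected complex manifold $H_O(\epsilon)\times T$. By \eqref{eq:disc}, the nodal ones are those for which the discriminant of $E(t)\prod(t-a_k)$ is nonzero. This discriminant is a holomorphic function of $(\eta,\lambda)$, and it does not vanish at $(\eta^0,0)$ or $(\eta^1,1)$. So these two points can be joined by a path of nodal maps. Applying $\tau$ gives a path in $V^\circ\cap\mathcal U$ from a point of $Z_i$ to a point of $Z_j$. Hence $i=j$.
\end{proof}

To count the orbits we use a theorem of Baumeister, Gobet, Roberts and Wegener.

\begin{thm}[{\cite[Theorem 1.1]{BGRW}}]\label{thm:BGRW}
The reduced factorizations of an element of a finite Coxeter group form a single Hurwitz orbit if and only if one of them generates a parabolic subgroup.
\end{thm}

Hurwitz moves preserve the subgroup generated by a factorization. Conversely, suppose that two reduced factorizations generate the same subgroup $W'$. Then they lie in one orbit, by Theorem \ref{thm:BGRW} applied to the Coxeter group $W'$. Together with Proposition \ref{prop:bijection}, this proves the first two assertions of Theorem \ref{thm:components}. The last assertion follows from Theorem \ref{thm:BGRW} and the next lemma.

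\begin{lem}
A reduced factorization of $w$ generates a parabolic subgroup if and only if $H_2(L,\Z)$ is torsion free.
\end{lem}

\begin{proof}
Let $s_i$ be the reflection in the root $\beta_i$. The span of $\beta_1,\dots,\beta_c$ contains the image of $w-1$, so these roots are linearly independent. Let $\Lambda'$ be the lattice they generate, let $\Lambda''$ be its saturation in $\Lambda$, and put $n=[\Lambda'':\Lambda']$. For $\lambda\in\Lambda^*$ we have
\[
(w-1)\lambda=-\sum_i(\lambda,\beta_i')\,\beta_i,\qquad\text{where }\beta'_i=s_c\cdots s_{i+1}\beta_i .
\]
The $\beta_i'$ are obtained from the $\beta_i$ by an integral unitriangular matrix, so they form another basis of $\Lambda'$. The restriction map $\Lambda^*\to(\Lambda')^*$ has cokernel of order $n$. Hence $(w-1)\Lambda^*$ has index $n$ in $\Lambda'$. By Lemma \ref{lem:delta}, the torsion subgroup of $H_2(L,\Z)$ is $\Lambda''/(w-1)\Lambda^*$, and it has order $n^2$.

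Let $W'$ be the group generated by the $s_i$, and let $R'$ be its root system. Then $R'$ is simply laced with root lattice $\Lambda'$, so it consists of all the vectors of square $2$ in $\Lambda'$. If $n=1$, then $R'$ is the intersection of $R$ with a linear subspace, and $W'$ is parabolic. Conversely, if $W'$ is parabolic, then $\Lambda'$ is generated by part of a system of simple roots, and $n=1$.
\end{proof}

\begin{rem}\label{rem:nonterminal}
The upper bound $\frac12(\mu+\sigma)$ holds for every isolated threefold hypersurface singularity. Our construction needs the monodromy group of a hyperplane section to be finite, both for Carter's lemma and for the invariant norm in Lemma \ref{lem:frame}. We do not know whether the bound is attained by any singularity that is not cDV.
\end{rem}

\begin{rem}\label{rem:global}
Let $Y$ be a compact threefold with isolated cDV singularities. If $\Def(Y)$ maps smoothly onto the product of the local deformation spaces, then Theorem \ref{thm:nodes} shows that $Y$ deforms to a threefold with $\delta(Y)$ nodes. Our argument does not decide this when there are obstructions to globalizing local deformations.
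\end{rem}

\section{Explicit computation in a $cD_4$ case}\label{sec:example}

The roots of $D_4$ are the linear forms $\pm u_i\pm u_j$ on $\h=\C^4$. With $U=u_1u_2u_3u_4$, the semi-universal family is \cite{KM}
\[
x^2+y^2z+2Uy-\frac1z\Bigl(\prod_{i=1}^4(z+u_i^2)-U^2\Bigr)=0 .
\]
Take $u=t^{1/2}v$, where $v\in\h$ lies on no root hyperplane. The resulting singularity is $x^2+f(y,z,t)=0$, where $f$ is the equation of a smooth plane cubic. Here $w=-1$, $c=4$ and $d=12$. Thus
\[
\mu=8,\qquad\sigma=0,\qquad\delta=4,\qquad H_2(L,\Z)=\Lambda/2\Lambda^*\cong(\Z/2)^2 .
\]

The roots in a reduced factorization of an involution are mutually orthogonal \cite[Lemma 4]{Ca}. Up to signs, $D_4$ has three sets of four orthogonal roots. One is $\{u_1\pm u_2,\ u_3\pm u_4\}$, and the others come from the other two ways of pairing the indices. So $V_4$ has three components.

For the first set, the functions $e_j$ are multiples of the four roots by $(t-a_j)^{1/2}$. The maps of Proposition \ref{prop:nodal} are given by
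\[
(u_1+u_2)^2=\ell_1,\quad(u_1-u_2)^2=\ell_2,\quad(u_3+u_4)^2=\ell_3,\quad(u_3-u_4)^2=\ell_4,
\]
where $\ell_j=k_j(t-a_j)$. The constants $k_j$ are close to the squares of the four roots evaluated at $v$. The equation of the deformed threefold is obtained by substituting
\[
U=\tfrac1{16}(\ell_1-\ell_2)(\ell_3-\ell_4),\qquad
(z+u_1^2)(z+u_2^2)=z^2+\tfrac12(\ell_1+\ell_2)z+\tfrac1{16}(\ell_1-\ell_2)^2,
\]
and the analogous expression for $(z+u_3^2)(z+u_4^2)$.

Up to a constant, the product of the other eight positive roots is
\[
E(t)=\prod\bigl(\sqrt{\ell_1}\pm\sqrt{\ell_2}\pm\sqrt{\ell_3}\pm\sqrt{\ell_4}\bigr).
\]
This is a polynomial of degree four in $t$. For distinct $a_j$ and general $k_j$, the four nodes lie over its roots. The deformed threefold is then the double cover of $\C^3$ branched along a four-nodal cubic surface.

The same count applies to the singularities $x^2+y^3+z^5+t^k$ with $k\ge2$, using the $E_8$ section $t=0$. Here $\mu=8(k-1)$, and $w$ is the $k$-th power of a Coxeter element. The eigenvalues of a Coxeter element are the primitive $30$th roots of unity. So the largest number of nodes is $4k$ if $30$ divides $k$, and $4(k-1)$ otherwise. If $k\equiv15$ modulo $30$, then $w=-1$, and the components of $V_\delta$ correspond to the $2025$ subsystems of type $8A_1$ in $E_8$.

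\end{document}
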